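\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\title[Finite Support of Minimizers on the Sphere]{Finite Support of Minimizers of the \\ Causal Variational Principle on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\Sact}{{\mathcal{S}}}
\newcommand{\Smin}{{\mathcal{S}}_{\min}}
\newcommand{\D}{{\mathscr{D}}}
\newcommand{\I}{{\mathcal{I}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\tmax}{\vartheta_{\max}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
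\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
A short elementary proof is given that, for~$\tau > \sqrt{2}$, every minimizing measure of the
causal variational principle on the sphere has finite support.
This confirms a conjecture of Finster and Schiefeneder. It also implies the theorems of
B\"auml, Finster, Schiefeneder and von der Mosel that the support lies on finitely many
analytic curves if~$\tau>\sqrt{3}$ and has Hausdorff dimension at most~$6/7$ if~$\tau>\sqrt{6}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}
Causal variational principles~\cite{continuum} originate in the theory of causal fermion systems,
where the support of a minimizing measure plays the role of space-time
(see the textbook~\cite{intro}). For this reason one would like to know whether
minimizing measures are discrete. The basic model for this question is the
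{\em{causal variational principle on the sphere}}.
For a parameter~$\tau \geq 1$ and unit vectors~$x,y \in S^2 \subset \R^3$, set
\beq \label{DL}
\D(x,y) = \frac{1}{4}\: \big(1+ \la x,y \ra \big) \Big( 2 - \tau^2 \,\big(1 - \la x,y \ra \big) \Big)
\qquad \text{and} \qquad \L = \max(0, \D) \:.
\eeq
One minimizes the {\em{action}}
\[ \Sact(\rho) = \int_{S^2} \int_{S^2} \L(x,y)\: d\rho(x)\, d\rho(y) \]
over all Borel probability measures~$\rho$ on~$S^2$. Throughout, $\rho_{\min}$ is an arbitrary minimizer, and
\[ \Smin := \Sact(\rho_{\min})\:, \qquad M := \supp \rho_{\min} \:. \]

On the basis of numerical experiments, Finster and Schiefeneder~\cite[Section~2]{support} conjectured
that~$M$ is finite whenever~$\tau>\sqrt{2}$, and they proved that~$M$ has empty interior in this range.
B\"auml, Finster, Schiefeneder and von der Mosel~\cite{sphere} obtained much finer
information for~$\tau>\sqrt{3}$ and for~$\tau>\sqrt{6}$. We give a simpler proof of their results by proving the conjecture itself.

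\begin{Thm} \label{thmmain}
If~$\tau > \sqrt{2}$, then the support of every minimizing measure is a finite set.
Its cardinality is bounded by a constant depending only on~$\tau$.
\end{Thm} \noindent
A finite subset of~$S^2$ is totally disconnected and has Hausdorff dimension zero. It also lies
on finitely many distinct great circles, any two of which meet in two points.
Hence both main theorems of~\cite{sphere} follow at once.

\begin{Corollary}[{\cite[Theorems~1.1 and~1.2]{sphere}}] \label{cormain}
For~$\tau>\sqrt{3}$, the set~$M$ lies on finitely many real analytic curves having finitely many intersection points.
For~$\tau>\sqrt{6}$, it is totally disconnected, and its Hausdorff dimension does not exceed~$6/7$.
\end{Corollary}

The idea is to study~$M$ through the potential of a different minimizer.
We construct a finitely supported minimizer whose potential attains its minimum at
{\em{every}} point of~$M$. This potential is piecewise quadratic, with the pieces separated by finitely many circles.
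Counting zeros of a trigonometric polynomial then shows that it has only finitely many minimum points.
Apart from Carath\'eodory's theorem on convex hulls, the proof is self-contained.

Section~\ref{seccontext} describes earlier work and the origin of the ideas used here.
Section~\ref{secprelim} fixes notation and derives the Euler-Lagrange equations.
The finitely supported minimizer is constructed in Section~\ref{secreplace} (see Proposition~\ref{prpfinite}).
In Section~\ref{sectype} the minimum points of its potential are counted (see Proposition~\ref{prptype}),
which completes the proof of Theorem~\ref{thmmain}.

\section{General Mathematical Context} \label{seccontext}
In {\em{Euclidean space}}, Carrillo, Figalli and Patacchini~\cite{cfp} proved finiteness of the support
for mildly repulsive potentials, which behave like~$-r^\alpha$ with~$\alpha>2$ at small distances~$r$.
The Lagrangian~\eqref{DL} has the borderline exponent~$\alpha=2$. Moreover, for~$\tau>1$ it has a kink along a circle.

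For the {\em{causal variational principle on the sphere}}, the closest earlier work is~\cite{sphere}.
There, positivity of the second variation and real algebraic geometry are used to place~$M$ on analytic curves.
The bound~$6/7$ then comes from a covering argument and from asymptotic estimates of Gram matrices
at accumulation points of~$M$. None of these steps is needed here.
We do use an idea from~\cite[Lemmas~5.2 and~5.3]{sphere}, namely to compare the potential
with the quadratic polynomial obtained by integrating~$\D$ over a single light cone.
In the second of these lemmas, a Taylor expansion of this polynomial shows that a point of~$M$ is isolated
if the boundary of its light cone misses~$M$.
For two special values of~$\tau$, Bilyk, Glazyrin, Matzke, Park and Vlasiuk~\cite{pframe} proved
by linear programming that the octahedron and the icosahedron, respectively, are minimizers.

Replacing a measure by finitely many point masses with the same moments is a classical
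technique in {\em{quadrature theory}}~\cite{tchakaloff}.
In~\cite[Section~3]{discrete} it is used to obtain a finitely supported minimizer
for kernels with only finitely many positive Gegenbauer coefficients.
For the kernels~$|Q(\la x,y \ra)|^{a/b}$ with a polynomial~$Q$, Park~\cite[Corollary~1.1]{park}
uses Carath\'eodory's theorem to find such a minimizer inside the support of any given one, extending an earlier
result on $p$-frame energies cited there. He also proves finiteness of all minimizers if the
denominator~$b$ is sufficiently large~\cite[Corollary~1.2]{park}.
These statements do not cover the kernel~\eqref{DL} in our parameter range.
Section~\ref{secreplace} is a local version of this replacement technique.
The step from one finitely supported minimizer to all minimizers rests on
the standard reciprocity identity~\eqref{recip} and on the counting argument of Section~\ref{sectype}.
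We are not aware of an earlier use of this combination, nor of an earlier proof of Theorem~\ref{thmmain}.

\section{Preliminaries} \label{secprelim}
Let~$\vartheta_{xy} \in [0,\pi]$ be the geodesic distance of~$x,y \in S^2$, and define~$\tmax \in (0,\pi]$
by~$\cos \tmax = 1-2/\tau^2$. The condition~$\tau>\sqrt{2}$ is equivalent to~$\tmax<\pi/2$. The factorization
\[ \D(x,y) = \frac{\tau^2}{4}\: \big(1+\cos \vartheta_{xy} \big) \big( \cos \vartheta_{xy} - \cos \tmax \big) \]
shows that
\begin{align}
\L(x,y) &= \D(x,y) &&\text{if~$\vartheta_{xy} \leq \tmax$}\:, \label{inside} \\
\L(x,y) &= 0 \geq \D(x,y) &&\text{if~$\vartheta_{xy} \geq \tmax$}\:. \label{outside}
\end{align}
Note also that~$\L$ is continuous and symmetric with~$\L(x,x)=1$, and that~$\D(x,y)$ is a polynomial of degree two
in each of its arguments. In the notation of~\cite{support}, the open light cone of~$x$ and its boundary are
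\[ \I(x) = \{ y \in S^2 \,|\, \vartheta_{xy} < \tmax \} \qquad \text{and} \qquad
\K(x) = \{ y \in S^2 \,|\, \vartheta_{xy} = \tmax \} \:. \]

Minimizers exist because the action is continuous on the weak-$*$ compact set of probability measures.
The {\em{potential}} of a probability measure~$\rho$ is the continuous function
\[ \ell_\rho(x) := \int_{S^2} \L(x,y)\: d\rho(y) \:. \]
The following Euler-Lagrange equations are well known (see~\cite[Lemma~3.4]{support}). We include the short proof.

\begin{Lemma} \label{lemmaEL}
Every minimizer~$\rho$ satisfies
\[ \ell_\rho \geq \Smin > 0 \quad \text{on~$S^2$} \qquad \text{and} \qquad \ell_\rho = \Smin \quad \text{on~$\supp \rho$} \:. \]
\end{Lemma}
\begin{proof}
For~$x \in S^2$ and~$0<t<1$,
\[ \Smin \leq \Sact \big( (1-t) \rho + t \delta_x \big) = (1-t)^2\, \Smin + 2t(1-t)\, \ell_\rho(x) + t^2 \:. \]
Subtracting~$\Smin$, dividing by~$t$ and letting~$t \searrow 0$ gives~$\ell_\rho(x) \geq \Smin$.
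Since~$\ell_\rho$ is continuous and~$\int \ell_\rho \,d\rho = \Smin$, equality holds on~$\supp \rho$.
Finally, if~$x \in \supp \rho$, then the non-negative function~$\L(x,.)$ is positive on a neighborhood of~$x$,
and this neighborhood has positive measure. Thus~$\Smin = \ell_\rho(x)>0$.
\end{proof}

We will use Carath\'eodory's theorem in the following form (see~\cite[Theorems~17.1 and~17.2]{rockafellar}):
{\em{The convex hull of a compact set~$X \subset \R^m$ is compact, and each of its points is a convex combination
of at most~$m+1$ points of~$X$.}}

\section{The Local Replacement Method} \label{secreplace}
In this section, $\tau \geq 1$ is arbitrary. On a small cap the Lagrangian is a polynomial. As a consequence,
a minimizer can be replaced there by finitely many point masses without changing the action.
We denote the characteristic function of a set~$\Omega$ by~$\chi_\Omega$.

\begin{Lemma} \label{lemmareplace}
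Let~$\rho$ be a minimizer and~$\Omega \subset S^2$ a closed cap of geodesic radius~$\tmax/2$.
Then there is a non-negative measure~$\nu$, supported on at most ten points of~$\Omega \cap \supp \rho$, such that
\[ \rho' := \chi_{S^2 \setminus \Omega}\, \rho + \nu \]
is again a minimizer.
\end{Lemma}
\begin{proof}
If~$\rho(\Omega)=0$, take~$\nu=0$. Otherwise, let~$A$ be the compact set~$\Omega \cap \supp \rho$, and let~$\Phi : \R^3 \rightarrow \R^9$
be the map whose components are the monomials of degree one and two.
The mean value~$\rho(\Omega)^{-1} \int_\Omega \Phi \,d\rho$ lies in the closed convex hull of~$\Phi(A)$.
By Carath\'eodory's theorem, it is a convex combination~$\sum_{a=1}^{10} \lambda_a \Phi(z_a)$ with~$z_a \in A$. Set
\[ \nu = \rho(\Omega) \sum_{a=1}^{10} \lambda_a\, \delta_{z_a} \qquad \text{and} \qquad \mu = \nu - \chi_\Omega\, \rho \:. \]
The signed measure~$\mu$ is supported in~$A$, and every polynomial of degree at most two has $\mu$-integral zero.
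In particular~$\mu(S^2)=0$, so that~$\rho' = \rho+\mu$ is a probability measure. Its action is
\[ \Sact(\rho') = \Smin + 2 \int_A \ell_\rho \:d\mu + \int_A \int_A \L(x,y)\: d\mu(x)\, d\mu(y) \:. \]
The first integral vanishes because~$\ell_\rho$ is constant on~$A$ by Lemma~\ref{lemmaEL}.
In the double integral, \eqref{inside} allows us to replace~$\L$ by~$\D$. It then vanishes as well,
because~$\D(.,y)$ is a polynomial of degree two.
\end{proof}

Fix a covering of~$S^2$ by closed caps~$\Omega_1, \ldots, \Omega_k$ of radius~$\tmax/2$. It depends only on~$\tau$.

\begin{Prp} \label{prpfinite}
There is a minimizer~$\hat{\rho}$, supported on at most~$10k$ points of~$M$, such that
\[ \ell_{\hat{\rho}} = \Smin \qquad \text{on all of~$M$} \:. \]
\end{Prp}
\begin{proof}
Starting from~$\rho_{\min}$, apply Lemma~\ref{lemmareplace} successively to~$\Omega_1, \ldots, \Omega_k$.
Each step produces a minimizer supported in~$M$, and step~$j$ changes the measure only in~$\Omega_j$.
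By induction, after step~$j$ the restriction of the measure to~$\Omega_1 \cup \cdots \cup \Omega_j$ consists of at most~$10j$ point masses.
Let~$\hat{\rho}$ be the measure obtained after step~$k$.

Since~$\L$ is symmetric and~$\ell_{\rho_{\min}} = \Smin$ on~$M \supset \supp \hat{\rho}$, we have
\beq \label{recip}
\int_{S^2} \ell_{\hat{\rho}} \:d\rho_{\min} = \int_{S^2} \ell_{\rho_{\min}} \:d\hat{\rho} = \Smin \:.
\eeq
On the other hand, Lemma~\ref{lemmaEL} applied to~$\hat{\rho}$ gives~$\ell_{\hat{\rho}} \geq \Smin$ everywhere.
By continuity, $\ell_{\hat{\rho}} = \Smin$ on the support of~$\rho_{\min}$.
\end{proof} \noindent
In particular, a finitely supported minimizer exists for every~$\tau \geq 1$. This was also conjectured in~\cite[Section~2]{support}.

\section{Ruling out Minima of the Same Causal Type} \label{sectype}
From now on~$\tau>\sqrt{2}$, so that~$\tmax<\pi/2$. Write the measure of Proposition~\ref{prpfinite} as
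\[ \hat{\rho} = \sum_{i=1}^n w_i\, \delta_{y_i} \]
with distinct points~$y_i$ and weights~$w_i>0$. The sets~$\K(y_i)$ are circles. They are pairwise distinct, because their
Euclidean centers~$(\cos \tmax)\, y_i$ are distinct.

\begin{Def} The {\bf{causal type}} of a point~$x \in S^2$ is the vector
\[ \sigma(x) := \big( \sgn ( \tmax - \vartheta_{x y_i} ) \big)_{i=1,\ldots,n} \in \{-1,0,1\}^n \:. \]
\end{Def}

We want to bound the number of points of~$M$ with a given causal type. The only tool is the following observation.

\begin{Lemma} \label{lemmacircle}
Let~$C \subset S^2$ be a circle and~$P$ a real polynomial on~$\R^3$ of degree at most two.
If~$P|_C$ has local minima with the same value~$s$ at two distinct points, then~$P \geq s$ on all of~$C$.
\end{Lemma}
\begin{proof}
As a function of the angle~$\varphi$ along~$C$, the difference~$f = P-s$ is a trigonometric polynomial of degree at most two.
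We may assume that~$f \not \equiv 0$. Then~$e^{2 i \varphi} f$ is a non-zero polynomial in~$e^{i \varphi}$ of degree at most four.
Hence~$f$ has at most four zeros on~$C$, counted with multiplicity.
The two local minima are zeros of order at least two, so there are no others.
Thus~$f$ has a fixed sign on each of the two open arcs between them. This sign is positive, because~$f \geq 0$ near the endpoints.
\end{proof}

\begin{Prp} \label{prptype}
At most two points of~$M$ have any given causal type.
\end{Prp}
\begin{proof}
If the type has two or more zero entries, then all points of this type lie on two distinct circles~$\K(y_i)$ and~$\K(y_j)$,
which have at most two points in common.

It remains to treat a type~$\sigma$ with at most one zero entry. Suppose that two distinct points~$x, x' \in M$ have this type.
We choose a circle~$C$ through~$x$ and~$x'$ as follows:
\begin{itemize}
\item[(a)] If~$\sigma$ has no zero entry, $C$ is a great circle through~$x$ and~$x'$.
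\item[(b)] If~$\sigma_j=0$, then~$C=\K(y_j)$.
\end{itemize}
Consider the polynomial
\[ P(z) := \sum_{i \,:\, \sigma_i=1} w_i \,\D(z, y_i) \:. \]
Let~$z \in C$ be sufficiently close to~$x$ or to~$x'$. If~$\sigma_i = 1$, then~$\vartheta_{z y_i} < \tmax$, and if~$\sigma_i=-1$,
then~$\vartheta_{z y_i} > \tmax$. If~$\sigma_i=0$, then~$\vartheta_{z y_i} = \tmax$ by the choice of~$C$.
Therefore, \eqref{inside} and~\eqref{outside} give
\[ \ell_{\hat{\rho}}(z) = P(z) \qquad \text{for all~$z \in C$ near~$x$ or~$x'$} \:. \]
By Lemma~\ref{lemmaEL} and Proposition~\ref{prpfinite}, the potential~$\ell_{\hat{\rho}}$ attains its minimum~$\Smin$
at both~$x$ and~$x'$. Hence Lemma~\ref{lemmacircle} applies and yields
\beq \label{Ppos}
P \geq \Smin > 0 \qquad \text{on~$C$} \:.
\eeq

Now let~$x^*$ be the point of~$C$ diametrically opposite to~$x$. Its distance from~$x$ is~$\pi$ in case~(a) and~$2 \tmax$ in case~(b).
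In both cases it is at least~$2\tmax$. Every point~$y_i$ with~$\sigma_i=1$ lies in~$\I(x)$, so that
\[ \vartheta_{x^* y_i} \geq \vartheta_{x^* x} - \vartheta_{x y_i} > \tmax \:. \]
By~\eqref{outside}, no summand of~$P(x^*)$ is positive. Thus~$P(x^*) \leq 0$, contradicting~\eqref{Ppos}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
There are at most~$3^n$ causal types, and~$n \leq 10k$. Hence Proposition~\ref{prptype} gives~$\# M \leq 2 \cdot 3^{10k}$,
where~$k$ depends only on~$\tau$.
\end{proof}

\end{document}
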